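# Superradiant topological Kondo insulators beyond the slave-boson approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite-$U$ Anderson lattice whose hybridization is supplied by a cavity mode, and prove two results without a mean-field approximation for the atoms. First, in the $p$-wave chain of Zheng, Zou and Guo, the superradiant transition is of first order for every depth of the localized level, provided the localized atoms tunnel weakly. Second, when the cavity couples the localized atoms to one doublet of a multi-orbital conduction band and the level is deep, the transition leads directly to strong Kondo coupling. We obtain the threshold and the jump asymptotically. Under a band condition, the whole superradiant phase has a gap independent of the volume and is adiabatically connected to $U=0$. Explicit nearest-neighbor models give Chern and quantum spin Hall Kondo insulators in two dimensions and a strong topological Kondo insulator in three.

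## 1. Introduction

Ultracold atoms allow the ingredients of a heavy-fermion material to be assembled one at a time. A natural target is the topological Kondo insulator [1], in which screened local moments produce a gap with a nontrivial invariant. A laser-assisted Chern Kondo insulator was proposed in [2]. Zheng, Zou and Guo [3] suggested generating the hybridization with a cavity mode instead. Their slave-boson calculation for a chain gives a first-order transition into a state that is both superradiant and topological. They also sketch an extension to two dimensions.

Existing treatments of such phases use approximations or numerics. The $p$-wave Kondo and Anderson chains have been studied by bosonization, the density-matrix renormalization group and quantum Monte Carlo [4]. Two-dimensional models have been studied by slave bosons [2] and, recently, by dynamical mean-field theory [5]. Cavity control of an existing Kondo coupling is considered in [6], and first-order superradiance occurs in several other systems [7]. We know of no proof that the transition of [3] is discontinuous. Nor do we know a proof that an Anderson lattice at $U=\infty$ can be a gapped topological Kondo insulator.

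Here we prove both statements, the second for a multi-orbital version of the scheme. Section 2 defines the model and eliminates the cavity. Section 3 states the two theorems and gives the topological examples. Section 4 discusses their scope and Section 5 concludes. The proofs are in Appendices A–C.

## 2. The model

### 2.1. Effective Hamiltonian

Consider a periodic hypercubic lattice of $N=L^d$ cells. Each cell has conduction orbitals $e$ and one localized orbital $g$. As in [3], the repulsion on $g$ is $U=\infty$, so $g_{j\sigma}=|0\rangle\langle\sigma|_j$. Let $Q_j$ project on an empty $g$ orbital. The Hamiltonian is

$$
H=\omega a^\dagger a+H_0+\frac{K}{\sqrt N}\,(aB+a^\dagger B^\dagger),\qquad B=\sum_{j\sigma}\psi_{j\sigma}^\dagger g_{j\sigma}, \tag{1}
$$

$$
H_0=\sum_k e_k^\dagger h(k)e_k+t_g\sum_{\langle ij\rangle\sigma}(g_{i\sigma}^\dagger g_{j\sigma}+\mathrm{H.c.})+\Delta\sum_jQ_j . \tag{2}
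$$

Here $\psi_{j\sigma}$ is the normalized conduction orbital addressed by the Raman transition. In the notation of [3], $\omega=-\Delta_c>0$ and $\Delta=\Delta_a$. We study ground states at zero chemical potential, without cavity loss. The pump strength is measured by $G=K^2/\omega$.

The $g$ tunneling on a bond has norm $|t_g|$ and acts only where $Q_i+Q_j=1$. Hence

$$
t_g\sum_{\langle ij\rangle\sigma}(g_{i\sigma}^\dagger g_{j\sigma}+\mathrm{H.c.})\ \ge\ -2d|t_g|\sum_jQ_j . \tag{3}
$$

We assume $\Delta>2d|t_g|$. A ground state of $H_0$ is then the conduction Fermi sea together with one free spin per cell.

### 2.2. Synthetic Kondo coupling

We consider two couplings.

**(I) The $p$-wave chain** of [3]. Here $d=1$, $h(k)=\varepsilon_k=-2t\cos k$, and $\psi_{j\sigma}=(e_{j+1,\sigma}-e_{j-1,\sigma})/\sqrt2$.

**(II) Coupling within a cell.** The matrix $h(k)$ has finite range and equals $t$ times a fixed matrix function. The pair $\psi_{j\uparrow},\psi_{j\downarrow}$ spans a fixed two-dimensional subspace of the orbital and spin space of cell $j$, with projector $\Pi$. The remaining conduction modes are called $c$. Their Bloch matrix is the compression

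$$
h_\perp(k)=(1-\Pi)h(k)(1-\Pi)\quad\text{on the range of }1-\Pi .
$$

In case (II) we call the pair of orbitals $(g_j,\psi_j)$ a *dimer*. An isolated dimer with hybridization $V$ has a singlet ground state with binding energy

$$
w(V)=\tfrac12\big(\sqrt{\Delta^2+8V^2}-\Delta\big). \tag{4}
$$

It is well known that strong Kondo coupling removes the screening orbitals from the conduction band [8]. We use this to turn a metal $h$ into a topological insulator $h_\perp$.

### 2.3. Elimination of the cavity

Let $E_N(V)$ be the ground-state energy of $H(V)=H_0+V(B+B^\dagger)$, for $V\ge0$. Since the interactions have finite range, $E_N(V)/N$ has a limit $e(V)$. The functions are uniformly Lipschitz in $V$, so the convergence is locally uniform. Put

$$
f(V)=V^2/G+e(V),
$$

and define $f_N$ in the same way from $E_N/N$. The following reduction is standard [9].

**Lemma 1.** *Let $\Psi$ be a normalized ground state of (1). Measure the cavity in coherent states $|\alpha\rangle$ and put $V=K|\alpha|/\sqrt N$. As $N\to\infty$, $V$ concentrates on the minimizers of $f$. Up to a phase rotation of the $e$ modes, the conditional atomic state has a mean energy at most $\omega$ above the ground state of $H(V)$.*

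*Proof.* Replacing $a$ by $\alpha$ in (1) gives an operator $H_\alpha$ that a phase rotation of the $e$ modes turns into $NV^2/G+H(V)$. A product trial state gives $\langle H\rangle_\Psi\le N\min f_N$. Write $\Psi_\alpha=\langle\alpha|\Psi\rangle$ and use $a^\dagger a=aa^\dagger-1$. Then

$$
\int\frac{d^2\alpha}{\pi}\,\big\langle\Psi_\alpha,(H_\alpha-N\min f_N)\Psi_\alpha\big\rangle\le\omega .
$$

The operator in the integrand is the sum of $N[f_N(V)-\min f_N]$ and the atomic excitation energy. Both are nonnegative, and $f_N$ grows quadratically at large $V$. ∎

The bound $\omega$ refers to the whole sample and does not grow with $N$. The photon number per cell is $V^2/(G\omega)$.

The order of the transition is decided by

$$
r(V)=\frac{e(0)-e(V)}{V^2}.
$$

This function is nonnegative, because $\langle B\rangle=0$ in a ground state of $H_0$. It is continuous for $V>0$ and tends to zero as $V\to\infty$.

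**Lemma 2.** *Suppose that $\limsup_{V\to0}r<\sup r$. Let $G_c=1/\max r$, and let $V_c>0$ be the smallest maximizer of $r$. For $G<G_c$ the only minimizer of $f$ is $V=0$. For $G>G_c$ every minimizer satisfies $V\ge V_c$.*

*Proof.* We have $f(0)-f(V)=V^2[r(V)-1/G]$. For $G<G_c$ this is negative at every $V>0$. For $G>G_c$ it is positive at $V_c$, and strictly smaller at every $V<V_c$. ∎

We call this a *first-order transition* at $G_c$. At $G=G_c$ the nonzero minimizers of $f$ are the maximizers of $r$.

## 3. Phase transition and topological features

We begin with the chain. Second-order perturbation theory would place the threshold at $1/r_0$, where

$$
r_0=\int_{\varepsilon_k>0}\frac{dk}{2\pi}\,\frac{2\sin^2k}{\Delta+\varepsilon_k}.
$$

**Theorem 1.** *In case (I), for every $\Delta>0$ there is $t_*>0$ such that the transition is of first order whenever $|t_g|\le t_*$. For $t_g=0$ one has $\lim_{V\to0}r(V)=r_0$ and, for small $V$,*

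$$
r(V)\ \ge\ r_0+\frac{V^2}{\pi t\Delta^2}\ln\frac tV-CV^2 . \tag{5}
$$

*In particular $G_c<1/r_0$.*

The proof is in Appendix A. The logarithm comes from antiferromagnetic correlations of the local moments, which are favored by the nested Fermi points. It dominates every regular quartic term of $f$. Logarithms from soft fermionic modes are a known cause of first-order transitions [10].

For case (II), let $P_F(k)$ and $P_-(k)$ project on the negative spectrum of $h(k)$ and $h_\perp(k)$. The kinetic energy lost by forming the singlets is, per cell,

$$
\delta=\int\frac{d^dk}{(2\pi)^d}\,\mathrm{Tr}\Big[h(k)\Big(P_-(k)+\tfrac12\Pi-P_F(k)\Big)\Big]. \tag{6}
$$

**Theorem 2.** *In case (II), assume that $h(k)\Pi$ is not identically zero and that $h_\perp(k)$ has no spectrum in $(-\gamma_0,\gamma_0)$ for any $k$, with $\gamma_0>0$. Let $|t_g|\le t$. Then $\delta>0$, and the following hold once $\Delta/t$ exceeds a constant depending only on $d$, $h/t$ and $\Pi$.*

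*(a) The transition is of first order. The threshold and the nonzero minimizers at threshold satisfy*

$$
G_c=\frac\Delta2+\sqrt{\delta\Delta}+O(t),\qquad w(V)=\sqrt{\delta\Delta}\,\Big[1+O\big((t/\Delta)^{1/4}\big)\Big]. \tag{7}
$$

*(b) For all $V\ge V_c/2$, and hence throughout the superradiant phase, $H(V)$ has a unique ground state and a gap of at least $\gamma_0/4$. This holds for every $L$ and every boundary twist. The mean fraction of dimers that are not singlets is $O(t/\Delta)$.*

*(c) For these $V$, the same gap persists along a path from $U=\infty$ to $U=0$. The path ends at a band insulator that is the direct sum of $h_\perp$ and isolated dimers. It conserves particle number, and it preserves time reversal if $H(V)$ does.*

*(d) For $d=2$, the many-body Chern number of $H(V)$, defined by boundary twists [11], equals the Chern number of $P_-$.*

The proof is in Appendices B and C. The binding energy jumps from zero to $\sqrt{\delta\Delta}\gg t$, so the system never passes through weak Kondo coupling. This is what allows us to control the entire superradiant phase. The jump resembles the Kondo volume collapse [12], with the cavity field in the role of the strain.

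At threshold the photon number per cell jumps to approximately $\sqrt{\delta\Delta}/\omega$. The $g$ occupation there is $1-O(\sqrt{t/\Delta})$, so the insulator lies in the local-moment regime.

We now give examples. Take conduction orbitals $s,p_1,\dots,p_d$ with the spin-independent matrix

$$
h_{ss}=-m(k),\qquad h_{sp_i}=it\sin k_i,\qquad h_{p_ip_j}=[m(k)+\epsilon_i]\,\delta_{ij}, \tag{8}
$$

where $m(k)=t(\sum_i\cos k_i-d+1)$. All tunneling amplitudes are real and connect nearest neighbors. The conduction band therefore has neither flux nor spin-orbit coupling.

**Two dimensions.** Set $\epsilon_i=0$. Then $m(k)$ is an eigenvalue of $h(k)$ and changes sign, so the normal phase is a metal. Choose

$$
\psi^\dagger_\sigma=(p_{1\sigma}^\dagger+i\chi_\sigma p_{2\sigma}^\dagger)/\sqrt2,\qquad\chi_\sigma=\pm1 .
$$

For each spin the compression is, in terms of orbital Pauli matrices $\tau$,

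$$
h_\perp=\frac t{\sqrt2}\,(\chi_\sigma\sin k_2\,\tau_x-\sin k_1\,\tau_y)-m(k)\,\tau_z .
$$

This is the model of [13]. The sines vanish together only at the four time-reversal-invariant momenta, where $m\neq0$, so $h_\perp$ is gapped. Among these momenta $m>0$ only at $k=0$. Each spin thus has Chern number $\chi_\sigma$, up to a common sign.

For $\chi_\uparrow=\chi_\downarrow$ the superradiant phase is a **Chern Kondo insulator** with Chern number $\pm2$. For $\chi_\uparrow=-\chi_\downarrow$ it respects time reversal and is a **quantum spin Hall Kondo insulator**.

**Three dimensions.** Set $(\epsilon_1,\epsilon_2,\epsilon_3)=(6,6,-3)t$. Per spin, $h$ has two negative eigenvalues at $k=0$ and one at $(\pi,0,0)$. The normal phase is again a metal.

For $u\in\mathbb R^3$, define a doublet by the $6\times2$ matrix

$$
\mathcal P[u]=i\sum_lu_l\,\sigma_l\otimes|p_l\rangle .
$$

It transforms like $g$ under time reversal, and $\mathcal P[u]^\dagger\mathcal P[u']=u\cdot u'$. Choose $\psi=\mathcal P[(1,1,1)/\sqrt3]$. The remaining $p$ doublets correspond to $u=(1,1,-2)/\sqrt6$ and $v=(1,-1,0)/\sqrt2$. In the basis $(s,u,v)$,

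$$
h_\perp=\begin{pmatrix}-m&-D_u&-D_v\\-D_u&m&0\\-D_v&0&m+6t\end{pmatrix},\qquad D_u=t\sum_lu_l\sin k_l\,\sigma_l ,
$$

and $D_v$ is defined likewise. The squares $D_u^2$ and $D_v^2$ are scalars, with $D_v^2\le\min(3D_u^2,t^2)$. Also $-5t\le m\le t$. By a Schur complement, $h_\perp$ is singular only if

$$
m^2+D_u^2+\frac{mD_v^2}{m+6t}=0 .
$$

The left side is always positive:

- For $m\ge0$, this holds because $m$ and $D_u$ never vanish together.
- For $-3t/2\le m<0$, the last term is at least $-D_v^2/3\ge-D_u^2$.
- For $m<-3t/2$, we have $|m|(6t-|m|)>t^2\ge D_v^2$, so $m^2$ exceeds the modulus of the last term.

Thus $h_\perp$ is gapped. For an insulator with inversion and time-reversal symmetry, $(-1)^{\nu_0}$ is the product of the parities of the occupied Kramers pairs at the eight invariant momenta [14]. Here the occupied pair is the even $s$ pair at $k=0$ and the odd $u$ pair at the other seven. Hence $\nu_0=1$, and the superradiant phase is a **strong topological Kondo insulator**.

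## 4. Discussions

The Chern number in Theorem 2 is that of the interacting ground state. The $\mathbb Z_2$ indices are assigned by adiabatic continuity to a band insulator, the usual criterion for topological Kondo insulators [1]. Part (c) proves this continuity for our models.

The gap refers to the atoms in the self-consistent field. We do not claim a gap for (1) itself, which has a continuous symmetry rotating the phase of the field. By Lemma 1, the mean probability that the conditional atomic state is excited is at most $4\omega/\gamma_0+o(1)$.

Three limitations remain.

1. For the single-orbital chain we prove the order of the transition, but not a gap. Theorem 1 also excludes the point $t_g=0.2t$, $\Delta=0.35t$ plotted in [3], where $\Delta<2t_g$.
2. Theorem 2 requires additional conduction orbitals. We have not evaluated the required ratio $\Delta/t$, and we do not propose an optical layout.
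3. The results concern a lossless cavity. Equation (1) conserves $a^\dagger a+N_e$, where $N_e$ counts conduction atoms. With field decay rate $\kappa$, its mean decreases at the rate $2\kappa\langle a^\dagger a\rangle$. A stationary state therefore contains no photons, as in the lossy Tavis–Cummings model [15]. A superradiant steady state would need a further process, such as a counter-rotating Raman channel.

## 5. Conclusions

We have proved that the superradiant transition of the cavity-coupled $p$-wave Anderson chain is discontinuous at every level depth when the localized atoms tunnel weakly. For a deep level coupled to a multi-orbital band, the transition takes a metal with free moments directly to a gapped, strongly screened state. This yields superradiant topological Kondo insulators at $U=\infty$ in two and three dimensions, with asymptotically exact thresholds.

## Appendix A. Proof of Theorem 1

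Constants here may depend on $t$ and $\Delta$, but not on $L$ or on small $V$. We take $L\equiv2\pmod4$, write $\int$ for $\int dk/2\pi$, and suppress errors that vanish as $L\to\infty$. First let $t_g=0$.

**Schrieffer–Wolff transformation [16].** For a smooth periodic function $\varphi(k)$, define

$$
\varphi^\dagger_{j\sigma}=L^{-1/2}\sum_k\varphi(k)e^{-ikj}e^\dagger_{k\sigma},\qquad B[\varphi]=\sum_{j\sigma}\varphi_{j\sigma}^\dagger g_{j\sigma}.
$$

Then $B=B[\Phi]$ with $\Phi=-i\sqrt2\sin k$, and $[H_0,B[\varphi]]=B[(\Delta+\varepsilon)\varphi]$.

Choose a smooth real function $u$ with $u(\varepsilon)=1/(\Delta+\varepsilon)$ for $\varepsilon\ge-\Delta/2$. Put

$$
\varphi=\Phi\,u(\varepsilon_k),\qquad\rho=\Phi-(\Delta+\varepsilon_k)\varphi,\qquad\chi=\Phi+\rho,\qquad S=B[\varphi]-B[\varphi]^\dagger .
$$

The function $\rho$ vanishes unless $\varepsilon_k\le-\Delta/2$. The generator $S$ is a sum of even two-site terms with summable coefficients, so nested commutators of any fixed order have norm $O(L)$. Taylor's formula gives

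$$
e^{VS}H(V)e^{-VS}=H_0+V(B[\rho]+\mathrm{H.c.})+V^2H_2+V^3H_3+O(LV^4). \tag{A1}
$$

The operator $H_3$ has norm $O(L)$ and changes $N_e$ by an odd number. Since $B[\varphi]$ and $B[\chi]$ commute, $H_2$ is the Hermitian part of

$$
[B[\varphi],B[\chi]^\dagger]=\sum_{j\sigma\sigma'}\varphi_{j\sigma}^\dagger\chi_{j\sigma'}\big(\delta_{\sigma\sigma'}Q_j+g_{j\sigma'}^\dagger g_{j\sigma}\big)-\sum_{jl\sigma}\nu_{l-j}\,g_{l\sigma}^\dagger g_{j\sigma}. \tag{A2}
$$

Here $\nu_n=\int\varphi\bar\chi\,e^{ikn}$ is summable in $n$. In the Fermi sea with all $Q_j=0$, and for any spin state,

$$
\langle H_2\rangle/L=-\int_{\varepsilon_k>0}\varphi\bar\chi=-r_0 .
$$

**Lower bound on the energy.** Take a ground state of (A1) and set $x=[\langle H_0\rangle-E_N(0)]/L$. Both the density of empty $g$ orbitals and the density of holes with $\varepsilon_k\le-\Delta/2$ are at most $Cx$. The Cauchy–Schwarz inequality gives

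$$
|\langle B[\rho]\rangle|\le\Big(\sum_{j\sigma}\langle Q_j\rangle\Big)^{1/2}\Big(\sum_{k\sigma}|\rho(k)|^2\langle e_{k\sigma}e_{k\sigma}^\dagger\rangle\Big)^{1/2}\le CLx .
$$

Since $E_N(V)\le E_N(0)$, equation (A1) implies $x(1-CV)\le CV^2$. Thus $x=O(V^2)$.

The total density of particles and holes relative to the Fermi sea is at most $x/\zeta+C\zeta$ for every $\zeta>0$. It is therefore $O(\sqrt x)$.

Now normal-order $\varphi^\dagger_{j\sigma}\chi_{j\sigma'}$ in (A2) with respect to the Fermi sea. Each non-constant term has a quasiparticle annihilator on the right or a creator on the left. By Cauchy–Schwarz, these terms contribute $O(Lx^{1/4})$. The terms with $l\ne j$, and those proportional to $Q_j$, contribute $O(L\sqrt x)$.

It follows that $\langle H_2\rangle/L=-r_0+O(V^{1/2})$, and so

$$
r(V)\le r_0+CV^{1/2}. \tag{A3}
$$

**Upper bound on the energy.** We use a product trial state in (A1). Every $g$ orbital is occupied, with spin $\sigma_j=-(-1)^j$. The conduction atoms are in the ground state of their tunneling Hamiltonian plus $m\sum_j(-1)^j(n_{j\uparrow}-n_{j\downarrow})$, where $m>0$. With $\mathcal E_k=\sqrt{\varepsilon_k^2+m^2}$,

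$$
\langle e_{k\sigma}^\dagger e_{k\sigma}\rangle=\tfrac12\Big(1-\frac{\varepsilon_k}{\mathcal E_k}\Big),\qquad\langle e_{k\sigma}^\dagger e_{k+\pi,\sigma}\rangle=-\frac{\sigma m}{2\mathcal E_k}.
$$

Define

$$
I=\int\frac1{\mathcal E_k}=\frac1{\pi t}\ln\frac tm+O(1).
$$

The kinetic cost per site is $\int(|\varepsilon_k|-\varepsilon_k^2/\mathcal E_k)\le m^2I/2$. Odd orders in (A1) have zero expectation, because $N_e$ is fixed.

In (A2), the momentum-diagonal part gives $-r_0+O(m)$ per site, since $\int(1-|\varepsilon_k|/\mathcal E_k)=O(m)$. The off-diagonal part gives

$$
\frac m2\int\frac{\varphi(k)\bar\chi(k+\pi)}{\mathcal E_k}=-\frac{mI}{\Delta}+O(m).
$$

The last equality holds because the numerator is $-2/\Delta+O(|\varepsilon_k|)$. Altogether,

$$
e(V)-e(0)\le-r_0V^2+\Big(\frac{m^2}2-\frac{mV^2}\Delta\Big)I+C(mV^2+V^4).
$$

The choice $m=V^2/\Delta$ gives (5). Together with (A3), this shows that $r(V)\to r_0$ and that $r(V_1)>r_0$ for some $V_1>0$. Lemma 2 applies.

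**Nonzero $t_g$.** The energy $e(0)$ does not depend on $t_g$. By (3) and (A3), $\limsup_{V\to0}r$ is at most $r_0$ evaluated at $\Delta-2|t_g|$. The $g$ tunneling has norm at most $L|t_g|$, so $r(V_1)$ changes by at most $|t_g|/V_1^2$. Since $r_0$ is continuous in $\Delta$, the hypothesis of Lemma 2 persists for small $|t_g|$. ∎

## Appendix B. Proof of Theorem 2

Constants here depend only on $d$, $h/t$ and $\Pi$.

**The dimer.** To include finite $U$, consider

$$
h_{\rm dim}=E_1Q+E_2\,n_{g\uparrow}n_{g\downarrow}+V\sum_\sigma(\psi_\sigma^\dagger g_\sigma+\mathrm{H.c.}),
$$

with $E_1\ge0$ and $0\le E_2\le\infty$. The Anderson model has $E_1=\Delta$ and $E_2=U-\Delta$.

The two-particle singlets form a $3\times3$ block with diagonal $(0,E_1,E_2)$. Its lowest eigenvalue $-w$ solves

$$
w=\frac{2V^2}{E_1+w}+\frac{2V^2}{E_2+w}.
$$

The other two eigenvalues are nonnegative by interlacing. The triplets and the sectors with zero or four particles also have nonnegative energy.

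The lowest energies with one and three particles are $-w_1$ and $-w_2$, where $w_i(E_i+w_i)=V^2$ (so $w_2=0$ if $E_2=\infty$). The inequality $w(E_i+w)\ge2w_i(E_i+w_i)$ implies $w\ge\sqrt2\,w_i$.

The ground state is therefore a unique singlet, with a gap of at least $(1-1/\sqrt2)w>w/4$. Lowering $E_1$ or $E_2$ increases $w$. For $E_2=\infty$ we have $w(E_1+w)=2V^2$ and $\langle Q\rangle=w/(E_1+2w)$.

**Positivity of $\delta$.** Put $\varrho=P_-+\Pi/2$. Then

$$
\mathrm{Tr}\,h(\varrho-P_F)=\mathrm{Tr}\,|h|\big[(1-P_F)\varrho(1-P_F)+P_F(1-\varrho)P_F\big].
$$

Both $\varrho$ and $1-\varrho$ are at least $\Pi/2$. The right side is thus at least $\frac12\mathrm{Tr}\,\Pi|h|$, whose integral is positive because $h\Pi\not\equiv0$. So $\delta$ is a fixed positive multiple of $t$.

**Energy bounds.** In this step and the next, use dimers with $E_1=D=\Delta-2d|t_g|$ and $E_2=\infty$. This changes $w$ in (4) by a factor $1+O(t/\Delta)$, which does not affect (7). By (3),

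$$
T=H_0-D\sum_jQ_j-E_N(0)\ge0 .
$$

For $0<s\le1$ define

$$
H_s=sT+\sum_jh_{{\rm dim},j}\ \le\ H(V)-E_N(0),
$$

with equality at $s=1$. Write $T=H_\perp+W-E_N(0)$, where $H_\perp$ is the free Hamiltonian of the $c$ modes with matrix $h_\perp$. Each term of $W$ involves one or two dimers and at most one $c$ mode. The norms of the terms at any cell sum to at most $Ct$.

Let $E_s^{\rm prod}$ be the expectation of $H_s$ in the product of the dimer ground states and the ground state of $H_\perp$. Tunneling terms involving a dimer have zero mean in this state, and $\langle\psi_\sigma^\dagger\psi_{\sigma'}\rangle=\delta_{\sigma\sigma'}(1+\langle Q\rangle)/2$. Hence

$$
E_s^{\rm prod}/N\to-w+s\delta+O(stw/D).
$$

In an arbitrary state, let $q_j$ be the probability that dimer $j$ is excited. A term of $W$, minus its mean in the product state, vanishes when compressed to the ground states of its dimers. Its expectation is therefore at most four times its norm times $\sum\sqrt{q_j}$, summed over those dimers. This gives

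$$
\langle H_s\rangle\ge E_s^{\rm prod}+\sum_j\Big(\frac w4q_j-Cst\sqrt{q_j}\Big)\ge E_s^{\rm prod}-CN\frac{s^2t^2}w . \tag{B1}
$$

Take $s=1$ and use the product state for the opposite bound. For all $V>0$ we obtain

$$
e(0)-e(V)=w-\delta+O\Big(\frac{t^2}w+\frac{tw}D\Big). \tag{B2}
$$

The same comparison shows that, in a ground state,

$$
\frac1N\sum_jq_j\le\frac{Ct^2}{w^2},\qquad\frac1N\sum_j\langle Q_j\rangle\le\frac{2w}D+\frac{Ct^2}{w^2}. \tag{B3}
$$

**Part (a).** Define

$$
R=\frac{Dr}2=\frac{e(0)-e(V)}{w(1+w/D)}.
$$

Fix $w_*=C_1t$, with $C_1$ so large that $Ct^2/w_*\le\delta/2$ for the constants in (B1) and (B2).

For $w\le w_*$, apply (B1) with $s=w/w_*$. It gives

$$
R\le1-\frac\delta{2w_*}+\frac{Ct}D\le1-c
$$

for some $c>0$, once $D/t$ is large. For $w\ge w_*$, equation (B2) gives

$$
R=\frac{1-\delta/w+O(t^2/w^2+t/D)}{1+w/D}\le\frac{1-\delta/(2w)+Ct/D}{1+w/D}. \tag{B4}
$$

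At $w_0=\sqrt{\delta D}$ this yields $R=1-2\sqrt{\delta/D}+O(t/D)$, which exceeds $1-c$. Lemma 2 therefore applies, and every maximizer has $w>w_*$.

Comparing the upper bound in (B4) with the value at $w_0$ shows that a maximizer obeys $\delta/w+w/D\le C\sqrt{t/D}$. So $w$ is of order $\sqrt{tD}$. In this range (B4) becomes

$$
R=1-2\sqrt{\delta/D}-\frac{(w-w_0)^2}{wD}+O(t/D).
$$

Consequently $\max R=1-2\sqrt{\delta/D}+O(t/D)$, and $(w-w_0)^2\le Ctw$ at every maximizer. Since $G_c=D/(2\max R)$, this proves (7).

**Parts (b) and (c).** Now use dimers with $E_1=\Delta$, and let $W$ contain all terms other than the dimers and $H_\perp$. For $V\ge V_c/2$, part (a) gives $w\ge c\sqrt{t\Delta}$.

Apply Lemma 3 of Appendix C with $\Gamma=w/4$, $\gamma=\gamma_0/2$ and $\tau=Ct$. Its small parameter is $O((t/\Delta)^{1/4})$. This proves the gap in (b), and (B3) gives the singlet fraction.

For (c), keep $V$ fixed and make three successive changes:

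1. Lower $U$ from $\infty$ to $2\Delta$.
2. Lower $\Delta$ to zero, keeping $U=2\Delta$.
3. Scale $W$ to zero.

The binding energy never decreases along this path, so Lemma 3 applies at every point. In finite volume the resolvent converges as $U\to\infty$, so the ground-state projector is continuous in $1/U$, including at $1/U=0$. Each step preserves the stated symmetries.

**Part (d).** The gap holds for all twists along the path. The Chern number of the ground-state bundle over the torus of twists is therefore constant. At the end of the path the dimers do not depend on the twists, and the Slater determinant of $P_-$ has the Chern number of $P_-$ [11]. ∎

## Appendix C. Stability of the gap

Stability theorems are known for product states [17] and for gapped free fermions [18]. Here both are present, their coupling is as large as the band gap, and the dimer energies are not bounded in units of that gap. We adapt the Kirkwood–Thomas expansion [17] by weighting the two kinds of excitation differently. We also use the doubling construction employed by Hastings [18].

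**Lemma 3.** *Let each cell carry a dimer of dimension at most 16, whose parity-preserving Hamiltonian has a unique, even ground state and a gap of at least $\Gamma$. Let $h_\perp$ be translation invariant and of finite range, with no spectrum in $(-2\gamma,2\gamma)$, where $\gamma\le\Gamma$. Boundary twists are allowed.*

*Let $W$ be a Hermitian sum of even operators on one or two dimers, and of products of an odd dimer operator with one $c$ or $c^\dagger$. Suppose the norms of the terms involving any given cell sum to at most $\tau$.*

*There is $\eta_0>0$, depending only on $d$ and $h_\perp/\gamma$, such that if*

$$
\eta=\tau/\sqrt{\gamma\Gamma}\le\eta_0,
$$

*then $\sum_jh_{{\rm dim},j}+H_\perp+W$ has a unique ground state and a gap of at least $\gamma/2$.*

*Proof.* **Step 1: quasiparticles.** Add decoupled fermions $c'$ with matrix $-h_\perp$. It suffices to treat the enlarged system. With $P_+=1-P_-$, make the canonical transformation

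$$
c=P_+b_1+P_-b_2^\dagger,\qquad c'=P_-b_1+P_+b_2^\dagger .
$$

Up to a constant, the free Hamiltonian becomes $b^\dagger\mathcal Kb$, where $\mathcal K=|h_\perp|\oplus|h_\perp|^T\ge2\gamma$. Let $H_*$ be its sum with the dimer Hamiltonians. Shift $H_*$ so that its ground state $\Omega$, the product of the $b$ vacuum and the dimer ground states, has energy zero.

Set $F(z)=(1+|z|)^{-d-1}$, with $|z|$ the distance on the torus. The symbols of $\mathcal K$ and $P_\pm$ are smooth. Momentum derivatives of $e^{-s(\mathcal K-\gamma)}$ are bounded by polynomials in $s$ times $e^{-s\gamma}$. Hence each $c_j$ has the form $b(\phi)+b^\dagger(\phi')$, and both wave functions obey

$$
|(e^{-s(\mathcal K-\gamma)}\phi)(z)|\le CF(z-j),
$$

uniformly in $s\ge0$, in $L$ and in the twists.

Put $\lambda=\sqrt{\Gamma/\gamma}\ge1$, so that

$$
\tau\lambda=\eta\Gamma,\qquad\tau/\lambda=\eta\gamma .
$$

For each cell $y$, called an *anchor*, define a norm on wave functions by

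$$
\|\phi\|_y=\lambda\sup_{s\ge0,\,z}\frac{|(e^{-s(\mathcal K-\gamma)}\phi)(z)|}{F(z-y)} .
$$

It has three properties:

- It satisfies $\|e^{-s\mathcal K}\phi\|_y\le e^{-s\gamma}\|\phi\|_y$.
- A creator occurring in $c_j$ or $c_j^\dagger$ has norm at most $C\lambda$ with anchor $j$.
- An annihilator occurring there, contracted with $\phi$, gives at most $C\lambda^{-1}(F*F)(j-y)\|\phi\|_y$. The convolution $F*F$ is summable.

**Step 2: creation polynomials.** Every vector is uniquely $Y\Omega$, where $Y$ is a polynomial in the $b^\dagger$ and in the dimer creators $|n\rangle\langle0|_j$. Here $|n\rangle$ runs over excited dimer eigenstates of definite parity. All these generators commute or anticommute.

A *label* $M$ specifies excited states on $n_d$ distinct dimers and a list of $n_f$ anchors. Its coefficient $Y_M$ is a tensor of $n_f$ wave functions. We measure it in the projective norm

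$$
|Y_M|=\inf\sum\prod_i\|\phi_i\|_{y_i},
$$

where the infimum is over decompositions into product tensors. Labels with more fermions than there are modes represent zero and are dropped.

A polynomial can have several representations by labels, and we work with representations. We call $|Y|=\sum_M|Y_M|$ the *mass*. It is submultiplicative, and acting with a dimer matrix unit does not increase it.

The map $\mathcal L=[H_*,\,\cdot\,]$ preserves labels. On label $M$, the norm of $e^{-s\mathcal L}$ is at most $e^{-s\,\mathsf e(M)}$, where $\mathsf e(M)=\Gamma n_d+\gamma n_f$. Integrating over $s$ gives, for nonempty $M$ and $z\le\gamma/2$,

$$
\mathsf e(M)\,|(\mathcal L-z)^{-1}Y_M|\le2|Y_M| . \tag{C1}
$$

Let $n_v(M)$ count the excited dimers and anchors of $M$ at cell $v$. For even $X$ without a constant term, define

$$
\|X\|=\max_v\sum_Mn_v(M)\,\mathsf e(M)\,|X_M| .
$$

Suppose $\|X\|\le2\Gamma$. Then the part of $X$ containing a given dimer has mass at most $2$. For an annihilator $b(\phi)$ occurring in $W$,

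$$
|[b(\phi),X]|\le\frac{C\|X\|}{\lambda\gamma}\le C\lambda . \tag{C2}
$$

**Step 3: an eigenvector.** Expand $W=\sum_u\xi_uO_u\beta_u$. Here $O_u$ is a product of matrix units on one or two dimers, and $\beta_u$ is $1$, $b^\dagger(\phi)$ or $b(\phi)$. The numbers $|\xi_u|$ associated with any cell sum to at most $C\tau$.

Let $X_u$ be the part of $X$ containing a dimer on which $O_u$ acts. The rest of $X$ commutes with $O_u$, so

$$
e^{-X}We^X\Omega=\sum_u\xi_u\,e^{-X_u}O_u\,e^{X_u}\,\tilde\beta_u\Omega=:Z(X)\Omega . \tag{C3}
$$

In the three cases, $\tilde\beta_u$ equals $1$, $b^\dagger(\phi)$ or $[b(\phi),X]$. By (C2), term $u$ has mass at most $C\lambda|\xi_u|$ when $\|X\|\le2\Gamma$.

We have $e^{-X}H_*e^X=H_*+\mathcal LX$. Therefore $e^X\Omega$ is an eigenvector of $H_*+W$ if

$$
X=-\mathcal L^{-1}Z(X)', \tag{C4}
$$

where the prime removes the constant term. By (C1), the norm of the right side is at most $2\max_v\sum_Mn_v(M)|Z_M|$.

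Each excitation in a term of (C3) is either supplied by $O_u\beta_u$ or inherited from a factor $X$. Those supplied at $v$ contribute at most $C\tau\lambda=C\eta\Gamma$.

For the inherited excitations, single out the factor they come from, with label $M$ and weight $n_v(M)|X_M|$. Bound all other factors by their masses. There are two cases:

- The factor belongs to $X_u$. Then $O_u$ meets one of its $n_d$ dimers, and the sum over $u$ gives at most $C\tau\lambda n_d=C\eta\Gamma n_d$.
- The factor belongs to $\tilde\beta_u$. Then one of its $n_f$ fermions is contracted, and the sum over $u$ gives at most $C\tau n_f/\lambda=C\eta\gamma n_f$.

The sum of these bounds is $C\eta\,\mathsf e(M)$. Inherited excitations thus contribute at most $C\eta\|X\|$.

The right side of (C4) is a polynomial map of $X$, bounded by $C\eta\Gamma$ on the ball $\|X\|\le2\Gamma$. By Cauchy's estimate, it has Lipschitz constant $C\eta$ on the ball $\|X\|\le\Gamma$. For small $\eta$ it is a contraction of that ball. We obtain an eigenvector $e^X\Omega$, whose eigenvalue we call $E$.

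**Step 4: the gap.** Put $\widetilde W=e^{-X}We^X$. Let $Y$ be a creation polynomial of either parity. It commutes with $X$, and in graded commutators

$$
[O_u\beta_u,Y]=O_u[\beta_u,Y\}\pm[O_u,Y\}\beta_u .
$$

The first term requires a contraction with a fermion of $Y$. The second requires $O_u$ to meet a dimer of $Y$. After conjugation by $e^X$, the two estimates of Step 3 apply to these terms. They show that $[\widetilde W,Y]\Omega$ has a representation of mass at most

$$
C\eta\sum_M\mathsf e(M)|Y_M| . \tag{C5}
$$

Suppose there is an eigenvector independent of $e^X\Omega$, with eigenvalue $E+z$ and $z\le\gamma/2$. Write it as $e^X(y_0+Y)\Omega$, where $y_0$ is a number and $Y\ne0$ has no constant term. Subtracting the equation for $e^X\Omega$ gives

$$
J:=(\mathcal L-z)Y=-\big([\widetilde W,Y]\Omega\big)' ,
$$

where vectors are identified with creation polynomials.

Let $|J|_*$ be the least mass of a representation of $J$. This is a norm on the finite-dimensional space of polynomials. Apply $(\mathcal L-z)^{-1}$ to a minimal representation of $J$. By (C1), this gives a representation of $Y$ with

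$$
\sum_M\mathsf e(M)|Y_M|\le2|J|_* .
$$

Then (C5) gives $|J|_*\le2C\eta|J|_*$. For small $\eta$ this forces $J=0$ and hence $Y=0$, a contradiction.

Since $H_*+W$ is Hermitian, $E$ is its simple lowest eigenvalue, and the gap is at least $\gamma/2$. ∎
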